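# The exact wideband slope of Gaussian interference channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen and Høst-Madsen showed that the $K$-user line-of-sight interference channel can attain half of the interference-free wideband slope along a special sequence of bandwidths. We determine the slope exactly, as a true limit, for every $K$ and for almost all gains and delays. The result includes the classical two-user channel, where we obtain the second-order term of the low-power sum capacity throughout the weak-interference range. The main tool is a new converse inequality that holds for arbitrary codes.

## 1. Model and previous results

We use the channel of [1], with bandwidth $B$:
$$y_j=\sum_{i=1}^K C_{ji}\,\mathsf T_{B\tau_{ji}}x_i+z_j,\qquad (\mathsf T_dx)[t]=\sum_{t'}\operatorname{sinc}(t-t'-d)\,x[t'].$$
The noise is i.i.d. $\mathcal{CN}(0,1)$. Delays are measured relative to the direct path, so $\tau_{jj}=0$. Codewords are supported on $\{1,\dots,N\}$ and have power at most $\mathrm{SNR}_j$. Each receiver sees its whole output. Rates $R_j$ are in nats per sample. If all delays vanish, this is the classical memoryless channel.

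Put
$$g_{ji}=|C_{ji}|^2,\qquad a_{ji}=g_{ji}/g_{ii},\qquad s_j=g_{jj}\mathrm{SNR}_j,$$
where $g_{jj}>0$. A cross link is *weak* if $0<a_{ji}<1$ and *strong* if $a_{ji}>1$. Let $\bar a_{ji}=a_{ji}$ on weak links and $\bar a_{ji}=0$ otherwise.

There are two criteria in [1]. In both, $\epsilon\propto1/B$ tends to zero.

* **Equal power.** All $\mathrm{SNR}_j=\epsilon$. If the sum capacity is $\alpha_1\epsilon-\alpha_2\epsilon^2+o(\epsilon^2)$, Verdú's wideband slope [3] is $\mathcal S_0=\alpha_1^2/\alpha_2$.
* **Equal rate.** All $R_j=\epsilon$. If the least total SNR is $\alpha_1\epsilon+\alpha_2\epsilon^2+o(\epsilon^2)$, then $\mathcal S_0=K\alpha_1/\alpha_2$.

Write $\Delta\mathcal S_0$ for the ratio of $\mathcal S_0$ to its interference-free value. The best previous results known to me are these.

1. For rationally independent delays, $\Delta\mathcal S_0\ge\frac12$ in a lim sup sense [1].
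2. For i.i.d. gains and $K\to\infty$, [1] proves the upper bound $\frac12$ under equal rate. Under equal power it proves only $\big(1+(\mathbb Eg)^2/\mathbb Eg^2\big)^{-1}$.
3. For two users at equal power, treating interference as noise is optimal if $\sqrt{a_{12}}+\sqrt{a_{21}}<1$. This follows from the noisy-interference theorems [4, 5, 6], extended to delays in [1]. For symmetric cross gain $a$ it covers $a<\frac14$. For $\frac14<a<1$, [1] gives
$$\max\{\tfrac12,\tfrac1{1+2a}\}\le\Delta\mathcal S_0\le\tfrac1{1+a}.$$
I know of no later bound that closes this gap.
4. For the symmetric $K$-user channel without delays, the Z-channel bound of [2] gives $\Delta\mathcal S_0\le1/(1+(K-1)a)$.

Later converse techniques include the transport method of Polyanskiy and Wu, which settled the missing two-user corner point [7], and auxiliary receivers [8]. The recent optimality theorem of [9] concerns finite alphabets without cost constraints. One obstacle to a tight converse is that non-Gaussian inputs can outperform Gaussian ones when interference is treated as noise [10].

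## 2. New results

**Condition (A).** No cross link has $a_{ji}=1$. For every $\delta>0$ there are reals $\omega\ne0$ and $\phi_1,\dots,\phi_K$ such that
$$\operatorname{dist}\big(\omega\tau_{ji}+\phi_i-\phi_j,\ \tfrac12+\mathbb Z\big)<\delta\quad\text{on every weak link.}$$

By Kronecker's theorem, the delay requirement holds for rationally independent delays, which is the hypothesis of [1]. It also holds for *all* delays if the weak links form a bipartite graph: take $\phi_j\in\{0,\frac12\}$ and $\omega$ small. In particular it always holds for $K=2$.

A *profile* is a nonnegative function in $L^2[0,1]$ with integral 1. For profiles $f=(f_1,\dots,f_K)$ and numbers $q_j>0$, define
$$L_j(f)=\frac{q_j^2}2\int_0^1f_j^2+\sum_{i\ne j}\bar a_{ji}\,q_jq_i\int_0^1f_j(u)f_i(1-u)\,du .$$

**Theorem 1 (capacity region to second order).** Let $\epsilon\to0$ with $s_j/\epsilon\to q_j>0$.

(a) For arbitrary delays and bandwidths, any achievable rates, and any weights $w_j>0$,
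$$\liminf\ \epsilon^{-2}\sum_jw_j(s_j-R_j)\ \ge\ \inf_f\sum_jw_jL_j(f).$$

(b) If (A) holds and $B\to\infty$, then for every $f$ the rates $R_j=s_j-L_j(f)\epsilon^2-o(\epsilon^2)$ are achievable.

Take $(w_j,q_j)=(1,g_{jj})$ for equal power and $(w_j,q_j)=(1/g_{jj},1)$ for equal rate. Set $c_j=w_jq_j^2$, $b_{ij}=q_iq_j(w_j\bar a_{ji}+w_i\bar a_{ij})$ for $i\neq j$, and $b_{jj}=0$. Then
$$\mathcal Q(f):=2\sum_jw_jL_j(f)=\sum_jc_j\int_0^1 f_j^2+\sum_{i\ne j}b_{ij}\int_0^1 f_i(u)f_j(1-u)\,du .$$

**Theorem 2 (exact slope).** Under (A), for either criterion, the wideband slope exists as a limit and
$$\boxed{\ \Delta\mathcal S_0=\frac{\sum_jc_j}{\inf_f\mathcal Q(f)}\ \ge\ \frac12 .\ }$$
In particular:

1. For two users with arbitrary delays,
$$\Delta\mathcal S_0=\frac{c_1+c_2}{c_1+c_2+2\min\{b_{12},\sqrt{c_1c_2}\}}.$$
2. Constant power, with strong interference decoded and weak interference treated as noise, is slope-optimal if and only if $\operatorname{diag}(c)-(b_{ij})\succeq0$.
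3. If $g_{jj}=1$ and all cross gains equal $a<1$, then $\Delta\mathcal S_0=\max\{\frac12,\frac1{1+2(K-1)a}\}$.
4. If the $g_{ji}$ are i.i.d. with an atomless law and $\mathbb Ec_1<\infty$, then $\Delta\mathcal S_0\to\frac12$ in probability as $K\to\infty$, under both criteria.

For two weak links at equal power, the exact threshold for treating interference as noise is therefore $a_{12}+a_{21}\le1$. The classical symmetric two-user channel has
$$C_{\rm sum}=2\epsilon-\min\{1+2a,\,2\}\,\epsilon^2+o(\epsilon^2)\qquad(0\le a<1).$$

The method also solves a case in which (A) fails for $K\ge3$.

**Theorem 3.** If all delays vanish, $C_{jj}=1$, and $C_{ji}=\sqrt a$ for $i\ne j$ with $0<a<1$, then
$$\Delta\mathcal S_0=\frac1{1+(K-1)\min\{2a,1\}}.$$

For other channels violating (A), only the converse is claimed.

The converse attaches to each nearly optimal codebook $X$ a positive element $A_X$ of a Hilbert space, which plays the role of a power profile. Up to constant factors, the codebook's own loss is at least $\|A_X\|^2$ (Section 3). The loss caused by interference $V$ is at least $\langle A_X,A_V\rangle$ (Section 4). A rearrangement inequality then finishes the proof.

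## 3. Nearly optimal codes at low SNR

In Sections 3 and 4, inputs are finitely supported random vectors in $\mathbb R^n$. The vector $Z$ is standard Gaussian and $(Z_s)$ is a standard Brownian motion, both independent of the inputs. Let $\gamma_t=N(0,tI)$. For matrices, $\|\cdot\|_F$ is the Frobenius norm. Define
$$D(X)=\mathrm{KL}(X+Z\,\|\,\gamma_1)=\tfrac12\mathbb E|X|^2-I(X;X+Z).$$
For independent $X$ and $V$, the chain rule gives
$$J(X,V):=I(X;V\mid X+V+Z)=D(X+V)-D(X)-D(V).\tag{1}$$

Let $\hat X_s$ and $\Sigma_s$ be the conditional mean and covariance of $X$ given $(rX+Z_r)_{r\le s}$, an observation with SNR $s$. We use four standard facts. Here $\mathcal W_2$ is the quadratic Wasserstein distance.

* **(F1)** [11, 12] For centered $X$, $D(\sqrt sX)=\frac12\int_0^s\mathbb E|\hat X_r|^2dr$ and $\mathbb E|\hat X_s|^2=\int_0^s\mathbb E\|\Sigma_r\|_F^2\,dr$.
* **(F2)** [13] $\mathcal W_2(\mu,\gamma_1)^2\le2\,\mathrm{KL}(\mu\|\gamma_1)$.
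* **(F3)** $\mathrm{KL}(\mu*\gamma_t\|\nu*\gamma_t)\le\mathcal W_2(\mu,\nu)^2/(2t)$. This is convexity of relative entropy applied to an optimal coupling.
* **(F4)** [14] If $\pi\propto e^{-\varphi}$ with $\nabla^2\varphi\succeq I/t$, then $\operatorname{Var}_\pi g\le t\,\mathbb E_\pi|\nabla g|^2$.

The use of (F2) for interference channels follows [7]. The process $(\hat X_s,\Sigma_s)$ is that of stochastic localization [15].

We now consider sequences with a suppressed index $k$. Along them $\epsilon\to0$, and the dimension $n$ is arbitrary. The symbol $\lim$ denotes the limit along a fixed free ultrafilter on the indices. Constants never depend on $k$.

**Definition.** A sequence of centered inputs $X$ is *good* if $\mathbb E|X|^2=O(\epsilon n)$ and $D(\lambda X)=O(\epsilon^2n)$ for some constant $\lambda>1$.

**Lemma 4.** Let $X$ be good with constant $\lambda$, and fix $1\le s_0<\lambda^2$.

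(a) There is $s_*\ge s_0$, depending on $k$, such that $\Sigma_*:=\Sigma_{s_*}$ satisfies
$$\mathbb E\|\Sigma_*\|_F^2+\sup_{s\le s_*}\mathbb E|\hat X_s|^2=O(\epsilon^2n).$$

(b) If $V$ is good and independent of $X$, then $X+V$ is good.

*Proof.* (a) Put $s_1=(s_0+\lambda^2)/2$. Since $\mathbb E|\hat X_s|^2$ is nondecreasing, the first identity of (F1) gives $\mathbb E|\hat X_{s_1}|^2=O(\epsilon^2n)$. Averaging in the second identity gives a suitable $s_*\in[s_0,s_1]$.

(b) Take a $\lambda>1$ valid for both inputs. Convolution contracts $\mathcal W_2$, so (F2) and the triangle inequality give
$$\mathcal W_2(\lambda(X+V)+Z,\gamma_1)^2=O(\epsilon^2n).$$
Then (F3) with $t=\lambda-1$ gives $D(\sqrt\lambda(X+V))=O(\epsilon^2n)$. ∎

We use (a) as follows. Let $Q$ be a symmetric matrix of bounded operator norm. Suppose it is a function of a Gaussian observation of $X$ with SNR at most $s_0$, and of independent randomness. Using fresh noise, complete the observation to one with SNR $s_*$. Conditioning gives
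$$\mathbb E\,X^\top QX=\mathbb E\operatorname{tr}(Q\Sigma_*)+O(\epsilon^2n).\tag{2}$$

### The Hilbert space

A *test field* is a sequence of measurable maps $(s,y)\mapsto M_s(y)$ from $(0,1)\times\mathbb R^n$ to symmetric $n\times n$ matrices such that, for some constant $\Lambda$,
$$\|M_s(y)\|_{\rm op}\le\Lambda,\qquad\|M_s(y)-M_s(y')\|_F\le\Lambda|y-y'|.$$
Define
$$\langle M,M'\rangle=\lim\frac1n\int_0^12(1-s)\,\mathbb E\operatorname{tr}\big[M_s(Z_s)M'_s(Z_s)\big]ds .$$
Factoring out null fields and completing gives a Hilbert space $\mathcal H$. Let $\mathcal H_+$ be the closure of the positive semidefinite test fields. It is a closed convex cone on which the inner product is nonnegative. The constant field $I$ has norm 1.

**Lemma 5.** For each good $X$ there is a unique $A_X\in\mathcal H$ such that, for all test fields $M$,
$$\langle A_X,M\rangle=\lim\frac1{\epsilon n}\int_0^12(1-s)\,\mathbb E\big[X^\top M_s(sX+Z_s)X\big]ds .$$
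It has the following properties.

(a) $\|A_X\|^2\le4\lim D(X)/(\epsilon^2n)$ and $\langle A_X,I\rangle=\lim\mathbb E|X|^2/(\epsilon n)$.

(b) $A_{X+V}=A_X+A_V$ for independent good $X$ and $V$.

(c) For $0<c\le1$ and orthogonal $O$, define
$$(\mathcal P_{c,O}M)_s(y)=\mathbb E\,O^\top M_s\big(O(cy+\sqrt{1-c^2}\,Z_s)\big)O .$$
This extends to a contraction of $\mathcal H$ preserving $\mathcal H_+$, and $\langle A_{cOX},M\rangle=c^2\langle A_X,\mathcal P_{c,O}M\rangle$.

*Proof.* By Lemma 4(a), the expectation in the definition equals $\mathbb E\operatorname{tr}[M_s(sX+Z_s)\Sigma_s]+O(\epsilon^2n)$. The Lipschitz bound gives
$$\mathbb E\|M_s(sX+Z_s)\|_F^2=\mathbb E\|M_s(Z_s)\|_F^2+o(n).$$
By (F1), $\int_0^12(1-s)\mathbb E\|\Sigma_s\|_F^2ds=4D(X)$. Cauchy–Schwarz and the Riesz theorem now give $A_X$ and (a).

For (b), let $Y_s=s(X+V)+Z_s$. Treating $V$ as independent randomness in (2) gives
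$$\mathbb E\,X^\top\big[M_s(Y_s)-M_s(sX+Z_s)\big]X=O(\epsilon^{3/2}n).$$
The same holds with $X$ and $V$ exchanged. The cross term is $\mathbb E\,X^\top M_s(Y_s)V=\mathbb E\,\hat X_s^\top M_s(Y_s)V=O(\epsilon^{3/2}n)$.

For (c), contractivity is Jensen's inequality. The identity holds because, given $X$, the vector $scOX+Z_s$ has the law of $O\big(c(sX+Z_s)+\sqrt{1-c^2}Z_s'\big)$, where $Z'$ is an independent copy of $Z$. ∎

We also need a bound on mutual information that tolerates an arbitrary small perturbation.

**Lemma 6.** Let $\lambda^2>1/T$, and let $G\sim\gamma_T$ be independent of $X$. Let $\xi$ be square integrable, with any dependence on $(X,G)$. Then, with $C=C(\lambda,T)$,
$$I(X;X+G+\xi)\ge\frac{\mathbb E|X|^2}{2T}+\frac{\mathbb E\,X^\top\xi}T-C\big(D(\lambda X)+\mathbb E|\xi|^2\big).$$

*Proof.* Put $\sigma=\lambda/\sqrt T$ and $t=\sigma-1/T>0$. With an independent $G'\sim\gamma_t$, set
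$$\tilde Y=\frac{X+G+\xi}T+(tX+G')=\sigma X+\frac{G+\xi}T+G' .$$
Then $I(X;\tilde Y)\le I(X;X+G+\xi)+\frac t2\mathbb E|X|^2$. Also
$$I(X;\tilde Y)=\mathbb E\,\mathrm{KL}(P_{\tilde Y|X}\|\gamma_\sigma)-\mathrm{KL}(P_{\tilde Y}\|\gamma_\sigma).$$
Apply the variational formula for relative entropy with the test function $y\mapsto X^\top y$. It shows that the first term is at least $\frac\sigma2\mathbb E|X|^2+\frac1T\mathbb E X^\top\xi$. By (F2),
$$\mathcal W_2\big(\sigma X+(G+\xi)/T,\ \gamma_{1/T}\big)\le\sqrt{2D(\lambda X)/T}+\sqrt{\mathbb E|\xi|^2}/T .$$
So (F3) bounds the second term by $C(D(\lambda X)+\mathbb E|\xi|^2)$. ∎

## 4. The key inequality

**Proposition 7.** If $X$ and $V$ are independent and good, then $A_V\in\mathcal H_+$ and
$$\lim\frac{J(X,V)}{\epsilon^2n}\ \ge\ \frac12\langle A_X,A_V\rangle .$$

The idea is to give the receiver $m$ independent posterior samples of the interference. They are worth at most $mJ$ nats about $X$. They also make the conditional noise more log-concave than a Gaussian, which lets the receiver gain an amount of information that we can compute. Conditioning on many samples is in the spirit of the pinning method [16]. The drift in Step 2 is Föllmer's; see [17].

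*Proof.* Let $\lambda$ be the constant for $X$. Fix $T<1$ with $s_0:=1/T<\lambda^2$. Fix $\eta\in(0,1)$ and put $m=\lceil\eta/\epsilon\rceil$. We take the limit in $k$ first, then $\eta\downarrow0$, then $T\uparrow1$. Constants may depend on $T$ but not on $\eta$, and estimates are for large $k$. Write $J=J(X,V)$.

**Step 1: side information.** Let $U=V+Z_1$ and $Y=X+U$. The posterior of $V$ given $U=y$ is
$$\nu_y(v)=\Pr(V=v)\,e^{y^\top v-|v|^2/2-\psi(y)},$$
where $\psi$ normalizes. Its mean is $\nabla\psi(y)$ and its covariance is $\nabla^2\psi(y)$.

Given $X$, $V$ and the Brownian path, draw $v_1,\dots,v_m$ independently from $\nu_U$. Put $W=(V,v_1,\dots,v_m)$ and $S=\sum_{i=1}^mv_i$. Then $X$ is independent of $(W,Z)$.

The variables $X$, $Z_T$, $V$ and $Z_1-Z_T$ are independent. Hence, with $\mathsf H$ denoting discrete entropy,
$$\begin{aligned}I(X;W\mid X+Z_T)&\le I(X;v_1,\dots,v_m\mid X+Z_T,\,V,\,Z_1-Z_T)\\&\le m\,\mathsf H(v_1\mid Y)-m\,\mathsf H(v_1\mid U)=mJ .\end{aligned}$$
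The second inequality holds because the conditioning determines $Y$. The equality holds because $(X,U,v_1)$ has the law of $(X,U,V)$. Consequently
$$I(X;X+Z_T,W)\le\frac{\mathbb E|X|^2}{2T}+mJ.\tag{3}$$

**Step 2: the noise given $W$.** For a value $w=(v_0,v_1,\dots,v_m)$ of $W$, define
$$h_1(z)=\prod_{i=1}^m\nu_{v_0+z}(v_i),\qquad h_r=h_1*\gamma_{1-r},\qquad F_r=\nabla\log h_r,\qquad H_r=-\nabla F_r .$$
We suppress the dependence on $w$. Explicitly,
$$F_1(z)=S-m\nabla\psi(v_0+z),\qquad H_1(z)=m\nabla^2\psi(v_0+z)\succeq0 .$$
For fixed $k$, the finite support of $V$ makes $F_r$ and its spatial derivatives bounded. This justifies the stochastic calculus below.

Given $W=w$, the law of the path $Z$ has density proportional to $h_1(Z_1)$ with respect to Wiener measure. By Girsanov's theorem,
$$\beta_r=Z_r-\int_0^rF_s(Z_s)\,ds$$
is a standard Brownian motion given $W$. Thus $\beta$, $W$ and $X$ are independent.

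The backward heat equation for $h$ gives $\partial_rF+\frac12\Delta F+(\nabla F)F=0$. By Itô's formula, $dF_r(Z_r)=-H_r(Z_r)\,d\beta_r$. Since $S$ is a function of $W$, Lemma 4(a) for $V$ gives
$$\int_0^1\mathbb E\|H_r(Z_r)\|_F^2\,dr\le\mathbb E|F_1(Z_1)-S|^2=m^2\,\mathbb E|\nabla\psi(U)|^2\le C\eta^2n.\tag{4}$$
The martingale property and the conditional independence of the $v_i$ give
$$\mathbb E|Z_r-\beta_r|^2\le\mathbb E|F_1(Z_1)|^2\le m\,\mathbb E|V|^2\le C\eta n.\tag{5}$$

Let $\pi$ be the law of $Z_1$ given $Z_r=z$ and $W=w$. Its density is proportional to $h_1(y)e^{-|y-z|^2/(2(1-r))}$. Differentiating either factor of the convolution $h_r$ gives
$$H_r(z)=\frac I{1-r}-\frac{\operatorname{Cov}_\pi(y)}{(1-r)^2}=\mathbb E_\pi H_1-\operatorname{Cov}_\pi(F_1).\tag{6}$$

Since $h_1$ is log-concave, (F4) applies to $\pi$ with $t=1-r$. Put $\tilde y=y-\mathbb E_\pi y$. Then $\operatorname{Cov}_\pi(y)\preceq(1-r)I$, and $\operatorname{Var}_\pi(\tilde y^\top E\tilde y)\le4(1-r)^2\|E\|_F^2$ for every symmetric $E$.

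The derivative of $\operatorname{tr}(EH_r(z))$ in a unit direction $v$ is $-(1-r)^{-3}\operatorname{Cov}_\pi(\tilde y^\top E\tilde y,\,v^\top\tilde y)$. Its absolute value is at most $2(1-r)^{-3/2}\|E\|_F$. Therefore, for $r\le T$,
$$0\preceq H_r(z)\preceq CI,\qquad\|H_r(z)-H_r(z')\|_F\le C|z-z'|.\tag{7}$$

**Step 3: processing at the receiver.** The bridge $(Z_r-rZ_T/T)_{r\le T}$ is independent of $(X,Z_T,W)$. Together with $X+Z_T$, it determines the path $(Z_r+rX/T)_{r\le T}$. So the bound (3) also applies to the information about $X$ in
$$X+Z_T-\int_0^TF_r(Z_r+rX/T)\,dr=X+\beta_T+\int_0^Td_r\,dr,$$
where $d_r=F_r(Z_r)-F_r(Z_r+rX/T)$. Lemma 6 then gives
$$mJ\ge\frac1T\int_0^T\mathbb E\,X^\top d_r\,dr-C\int_0^T\mathbb E|d_r|^2dr-C\epsilon^2n.\tag{8}$$

**Step 4: the quadratic error.** Call a quantity $\mathcal E$ *negligible* if $\lim|\mathcal E|/(\eta\epsilon n)\to0$ as $\eta\downarrow0$. For $0\le u\le1/T$ and $r\le T$, define
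$$Z^u_r=\beta_r+urX+\int_0^rF_s(Z^u_s)\,ds,\qquad e^u_r=F_r(Z_r)-F_r(Z_r^u).$$
Then $Z^0=Z$, and
$$Z_r^u=Z_r+urX-\int_0^re_s^u\,ds.\tag{9}$$
We claim that $\int_0^T\mathbb E|e_r^u|^2dr$ is negligible.

We have $\partial_uZ^u_r=\Gamma_r^uX$, where $\Gamma^u_0=0$ and $\partial_r\Gamma_r^u=I-H_r(Z_r^u)\Gamma_r^u$. Since $H\succeq0$, it follows that $\|\Gamma_r^u\|_{\rm op}\le r$. In particular $|Z_r^u-Z_r|\le|X|$. Moreover
$$|\partial_ue_r^u|^2=X^\top Q_r^uX,\qquad Q_r^u=(\Gamma_r^u)^\top H_r(Z_r^u)^2\,\Gamma_r^u .$$
By (4) and (7), $0\preceq Q^u_r\preceq CI$ and $\int_0^T\mathbb E\operatorname{tr}Q_r^u\,dr\le C(\eta^2+\epsilon)n$.

The matrix $Q_r^u$ is a function of $W$ and $(\beta_s+usX)_{s\le r}$. The latter is a Gaussian observation of $X$ with SNR $u^2r\le s_0$, and $W$ is independent of $(X,\beta)$. So (2) applies. For every $\kappa>0$,
$$\operatorname{tr}(Q_r^u\Sigma_*)\le\kappa\epsilon\operatorname{tr}Q_r^u+C\operatorname{tr}(\Sigma_*-\kappa\epsilon I)_+ .$$

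The laws of a uniformly chosen eigenvalue of $\Sigma_*/\epsilon$ have bounded second moments. Their weak limit $\mu$ therefore exists and has a finite second moment. It does not depend on $\eta$, $u$ or $r$. By uniform integrability,
$$\lim\frac{\mathbb E\operatorname{tr}(\Sigma_*-\kappa\epsilon I)_+}{\epsilon n}=\int(x-\kappa)_+\,d\mu\le\frac1\kappa\int_{x>\kappa}x^2d\mu .$$
Now use $|e_r^u|^2\le T^{-1}\int_0^{1/T}|\partial_{u'}e_r^{u'}|^2du'$ and take $\kappa=\delta/\eta$. This gives
$$\lim\frac1{\eta\epsilon n}\int_0^T\mathbb E|e_r^u|^2dr\le C\delta+\frac C\delta\int_{x>\delta/\eta}x^2d\mu .$$
Letting $\eta\downarrow0$ and then $\delta\downarrow0$ proves the claim.

By (7) and (9), $|d_r-e_r^{1/T}|\le C\int_0^r|e_s^{1/T}|ds$. Hence $\int_0^T\mathbb E|d_r|^2dr$ is negligible too.

**Step 5: the linear term.** By (7), $-F_r$ is monotone. Compare its values at $Z_r+rX/T$ and $Z_r^1$, using (9):
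$$(d_r-e_r^1)^\top\Big[\Big(\frac1T-1\Big)X+\frac1r\int_0^re_s^1\,ds\Big]\ge0 .$$
Cauchy–Schwarz and Hardy's inequality give
$$\int_0^TX^\top d_r\,dr\ge\int_0^TX^\top e_r^1\,dr-C\int_0^T\big(|d_r|^2+|e_r^1|^2\big)dr .$$
Itô's formula gives $dF_r(Z_r^1)=-H_r(Z_r^1)(d\beta_r+X\,dr)$. Since $\beta$ is independent of $(X,W)$,
$$\mathbb E\,X^\top e_r^1=\int_0^r\mathbb E\,X^\top H_s(Z_s^1)X\,ds .$$
Thus (8) becomes
$$mJ\ge\frac1T\int_0^T(T-s)\,\mathbb E\,X^\top H_s(Z_s^1)X\,ds-\text{negligible}.\tag{10}$$

**Step 6: a test field.** For $0<s\le T$ and $y\in\mathbb R^n$, let $\zeta^{s,y}$ solve
$$\zeta_r=b_r+\frac rs\,y+\int_0^rF_t(\zeta_t)\,dt\qquad(r\le s),$$
where $b$ is a Brownian bridge on $[0,s]$ independent of $W$. Put
$$\rho(s)=\frac{(T-s)_+}{1-s},\qquad M^\eta_s(y)=\frac{\rho(s)}{m\epsilon}\,\mathbb E\,H_s(\zeta_s^{s,y}),$$
with $M_s^\eta=0$ for $s>T$. The expectation is over $W$ and $b$.

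The Jacobian bound of Step 4 shows that $y\mapsto\zeta_s^{s,y}$ is 1-Lipschitz. By (7), $M^\eta$ is a positive semidefinite test field, with $\Lambda=C/\eta$. Splitting $\beta$ into its endpoint and its bridge gives, for $u\in\{0,1\}$,
$$M_s^\eta(usX+\beta_s)=\frac{\rho(s)}{m\epsilon}\,\mathbb E\big[H_s(Z_s^u)\mid X,\beta_s\big].\tag{11}$$
Divide (10) by $m\epsilon^2n$ and use (11) with $u=1$:
$$\lim\frac J{\epsilon^2n}\ge\frac1{2T}\langle A_X,M^\eta\rangle-o(1)\qquad(\eta\downarrow0).\tag{12}$$

**Step 7: $M^\eta$ converges weakly to $\rho A_V$.** By (4) and (11) with $u=0$, the norm $\|M^\eta\|$ is bounded uniformly in $\eta$. It therefore suffices to pair $M^\eta$ with a fixed test field $G$. By (11),
$$\langle G,M^\eta\rangle=\lim\frac1{m\epsilon n}\int_0^T2(T-s)\,\mathbb E\operatorname{tr}\big[G_s(\beta_s)H_s(Z_s)\big]ds .$$

By (4) and (5), replacing $G_s(\beta_s)$ with $G_s(Z_s)$ changes this by $O(\sqrt\eta)$.

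Next use the last expression in (6). Its covariance term has expected trace at most $\mathbb E|F_1(Z_1)-S|^2\le C\eta^2n$. So replacing $H_s(Z_s)$ with $H_1(Z_1)=m\operatorname{Cov}(V\mid U)$ costs $O(\eta)$.

It remains to show that, uniformly in $s$,
$$\mathbb E\operatorname{tr}\big[G_s(Z_s)\operatorname{Cov}(V\mid U)\big]=\mathbb E\,V^\top G_s(sV+Z_s)V+O(\epsilon^{3/2}n).\tag{13}$$
Apply Lemma 4(a) to $V$ with $s_0=1$. Let $\Sigma'$ be the conditional expectation of the resulting $\Sigma_*$ given the path $(rV+Z_r)_{r\le1}$, for which $U$ is a sufficient statistic. Then $\mathbb E\|\Sigma'\|_F^2=O(\epsilon^2n)$. By the law of total covariance, $\operatorname{Cov}(V\mid U)-\Sigma'$ is positive semidefinite with expected trace $O(\epsilon^2n)$.

On the left of (13), replace $\operatorname{Cov}(V\mid U)$ with $\Sigma'$, at cost $O(\epsilon^2n)$. Then replace $G_s(Z_s)$ with $G_s(sV+Z_s)$, at cost $O(\epsilon^{3/2}n)$. The tower property and (2) now give (13).

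Hence $\langle G,M^\eta\rangle=\langle G,\rho A_V\rangle+O(\sqrt\eta)$, as required.

Since $\mathcal H_+$ is weakly closed, $\rho A_V\in\mathcal H_+$. By (12), $\lim J/(\epsilon^2n)\ge\frac1{2T}\langle A_X,\rho A_V\rangle$. As $T\uparrow1$, multiplication by $\rho$ converges strongly to the identity, because it is a contraction and converges on test fields. Both assertions follow. ∎

## 5. The converse: proof of Theorem 1(a)

### Replacing delays by orthogonal matrices

Fix the bandwidth and the powers. Let $O_d$ be the unitary map of $\mathbb C^N$ that multiplies the Fourier vector of frequency $\nu\in N^{-1}\mathbb Z\cap[-\frac12,\frac12)$ by $e^{-2\pi\mathrm i\nu d}$. Regard $\mathbb C^N$ as a subspace of $\ell^2(\mathbb Z)$.

The energy spectrum of each Fourier vector is a Fejér kernel centered at its frequency. The frequency response of $\mathsf T_d$ is bounded, and continuous except at $\pm\frac12$. Hence $\|(\mathsf T_d-O_d)|_{\mathbb C^N}\|_F^2=o(N)$.

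Let $x$ collect the codewords of any subset of the users. Let $\Phi x$ be their noiseless contribution at a receiver, and let $\Phi'x$ be the same with each $\mathsf T_d$ replaced by $O_d$. The map $E=\Phi-\Phi'$ has bounded operator norm. For each $\delta>0$, only $r=o(N)$ of its singular values exceed $\delta$. So for fixed $\sigma\in(0,\frac12)$,
$$I(x;Ex+\sigma z)\le r\log\Big(1+\frac{O(N)}{r\sigma^2}\Big)+O(\delta^2N/\sigma^2).$$
Since $\delta$ is arbitrary, the left side is $o(N)$. Splitting the noise into two independent parts gives
$$I(x;\Phi x+z)\le I(x;\Phi'x+\sqrt{1-\sigma^2}z)+o(N)\le I(x;\Phi'x+z)+O(\sigma^2N)+o(N).$$
The same holds with $\Phi$ and $\Phi'$ exchanged, so the two informations differ by $o(N)$. Since $I(x_j;y_j)$ is a difference of two such informations, it also changes by only $o(N)$.

### Applying Proposition 7

We may assume that the lim inf is finite, and pass to a sequence attaining it. Since $R_j\le s_j$, every $s_j-R_j$ is then $O(\epsilon^2)$.

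Put $n=2N$ and $X_i=\sqrt2\,C_{ii}(x_i-\mathbb Ex_i)\in\mathbb R^n$. These vectors are independent, and $\mathbb E|X_i|^2\le ns_i$. Reveal to receiver $j$ all interferers whose links to it are not weak. At each point of the sequence, choose $N$ so large that Fano's inequality and the reduction above give
$$R_j\le\frac2nI(X_j;X_j+V_j+Z)+\epsilon^3,\qquad V_j=\sum_{i\ne j}\sqrt{\bar a_{ji}}\,O_{ji}X_i,$$
where the $O_{ji}$ are orthogonal. Equivalently,
$$s_j-R_j+\epsilon^3\ge\Big(s_j-\frac{\mathbb E|X_j|^2}n\Big)+\frac2n\big[D(X_j+V_j)-D(V_j)\big].\tag{14}$$
By (1), the square bracket is at least $D(X_j)$. Hence $D(X_j)=O(\epsilon^2n)$ and $\mathbb E|X_j|^2/(\epsilon n)\to q_j$.

Fix $\theta\in(0,1)$ with $\theta^2>\max\bar a_{ji}$. Each $\theta X_j$ is good, and each $V_j$ is good by Lemma 4(b). Put $A_j=A_{\theta X_j}$. Then $\langle A_j,I\rangle=\theta^2q_j$. Proposition 7, applied with $X=0$, shows that $A_j\in\mathcal H_+$.

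Let $p$ be the density of $\theta X_j+V_j+Z$ relative to $\gamma_1$. Since $\log p$ is convex and $X_j$ is centered, the function $u\mapsto\mathbb E\log p(uX_j+V_j+Z)$ is convex with derivative zero at $u=0$. It is therefore nondecreasing for $u\ge0$, and
$$D(X_j+V_j)\ge\mathbb E\log p(X_j+V_j+Z)\ge D(\theta X_j+V_j).$$
So the bracket in (14) is at least $D(\theta X_j)+J(\theta X_j,V_j)$. Lemma 5 and Proposition 7 now give
$$\ell_j:=\lim\frac{s_j-R_j}{\epsilon^2}\ \ge\ \frac12\|A_j\|^2+\sum_{i:\,\bar a_{ji}>0}\bar a_{ji}\,\langle A_i,\mathcal P_{ji}A_j\rangle .\tag{15}$$
Here $\mathcal P_{ji}=\mathcal P_{c,O_{ji}}$ with $c=\sqrt{\bar a_{ji}}/\theta$. We have dropped a factor $\theta^{-2}\ge1$ from the nonnegative cross terms.

### Rearrangement

Approximate each $A_j$ by a positive semidefinite test field $M_j$. At a fixed index $k$, draw $s$ with density $2(1-s)$, and then draw a uniformly random eigenvalue of $M_{j,s}(Z_s)$. Write its quantile function as $t_jf_j$, where $t_j$ is its mean and $f_j$ is a profile.

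Before the limit in $k$, the expression defining $\|M_j\|^2$ equals $t_j^2\int f_j^2$. For symmetric matrices with orthonormal eigenpairs $(\alpha_l,u_l)$ and $(\alpha'_{l'},u'_{l'})$,
$$\frac1n\operatorname{tr}(MM')=\sum_{l,l'}\alpha_l\alpha'_{l'}\frac{(u_l^\top u'_{l'})^2}n .$$
The weights on the right form a coupling of two uniform distributions. Also, $\mathcal P_{ji}$ evaluates $M_j$ at a point with law $\gamma_s$, and orthogonal conjugation preserves eigenvalues.

Thus the expression defining $\langle M_i,\mathcal P_{ji}M_j\rangle$ is the mean product under some coupling of the two eigenvalue laws. By the rearrangement inequality, it is at least $t_it_j\int f_j(u)f_i(1-u)\,du$.

The $w$-weighted sum of the right sides of (15), with $M_j$ in place of $A_j$, is therefore at least
$$\lim\ \min_j(t_j/q_j)^2\ \inf_f\sum_jw_jL_j(f).$$
As $M_j\to A_j$, we have $\lim t_j\to\theta^2q_j$. Hence $\sum_jw_j\ell_j\ge\theta^4\inf_f\sum_jw_jL_j(f)$. Let $\theta\uparrow1$. ∎

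## 6. Achievability: proof of Theorem 1(b)

We use the half-period alignment of [1, 18], applied to a slowly varying power envelope instead of individual symbols. This removes the need to select special bandwidths.

By density, we may assume that the $f_j$ are continuous. Choose $\omega$ and $\phi$ from (A) for a small $\delta$. Let $\chi(t)=2\operatorname{dist}(t,\mathbb Z)$. It is uniformly distributed on $[0,1]$ over a period, and $\chi(t+\frac12)=1-\chi(t)$. Put
$$u_j(t)=\chi(\omega t/B-\phi_j),$$
and let $p_j(t)$ be $f_j(u_j(t))$ divided by its mean over $t\in\mathbb Z$. As $B\to\infty$, means of continuous functions of $u_j(t)$ converge to their integrals over $[0,1]$.

User $j$ draws independent complex Gaussian code symbols with variances $\mathrm{SNR}_j\,p_j(t)$. The usual arbitrarily small back-off enforces the power constraint.

Suppose a receiver decodes a signal of variance $v(t)$, and the remaining interference plus noise has variance $\sigma^2(t)$. Over the code ensemble, this disturbance is Gaussian, is independent of the codebook being decoded, and has covariance of bounded operator norm. Use threshold decoding with the sum of the per-letter Gaussian information densities.

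For the true codeword, this sum has mean $\sum_t\log(1+v(t)/\sigma^2(t))$. It has variance $O(N)$, being a Gaussian quadratic form of bounded operator norm. An independent codeword exceeds a threshold $h$ with probability at most $e^{-h}$, by Markov's inequality. So every rate below the limiting average of $\log(1+v(t)/\sigma^2(t))$ is decodable.

If $a_{ji}>1$, receiver $j$ undoes the delay of that link and decodes user $i$, treating everything else as noise. This supports rate $a_{ji}s_i-O(\epsilon^2)$, which exceeds $s_i$ for small $\epsilon$. So all strong interferers can be subtracted. What remains has variance
$$\sigma_j^2(t)\le1+\sum_{i\ne j}\bar a_{ji}s_i\sum_{t'}\operatorname{sinc}^2(t-t'-B\tau_{ji})\,p_i(t').$$

The weights $\operatorname{sinc}^2(l-d)$, $l\in\mathbb Z$, sum to 1 and are tight around $d$, uniformly in $d$. By (A) and uniform continuity, the inner sum is $f_i(1-u_j(t))+o(1)$, uniformly in $t$, as $B\to\infty$ and then $\delta\to0$.

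Finally, $\log(1+\frac x{1+y})\ge x-\frac{x^2}2-xy$ for $x,y\ge0$. Take $x=s_jp_j(t)$ and $y=\sigma_j^2(t)-1$, and average over $t$. This gives the rate $s_j-L_j(f)\epsilon^2-o(\epsilon^2)$. ∎

## 7. Proofs of Theorems 2 and 3

### Proof of Theorem 2

For equal power, Theorem 1 directly gives $\alpha_2=\frac12\inf\mathcal Q$.

For equal rate, part (b) shows that $s_j=\epsilon+(L_j(f)+\delta)\epsilon^2$ suffices for every $\delta>0$ and all small $\epsilon$. Since $s_j\ge\epsilon$ is necessary, nearly optimal powers satisfy $s_j/\epsilon\to1$. Part (a) then gives $\alpha_2=\frac12\inf\mathcal Q$ again.

Without interference, $\alpha_2=\frac12\sum_jc_j$, and $\alpha_1$ is unchanged. This proves the formula. The profiles $f_j=2\cdot\mathbf 1_{[0,1/2]}$ have $\mathcal Q=2\sum_jc_j$, so $\Delta\mathcal S_0\ge\frac12$.

The four special cases rest on one inequality. Suppose $(m_{ij})$ is symmetric, $0\le m_{ij}\le b_{ij}$, and $\operatorname{diag}(c)-(m_{ij})\succeq0$. Put $\sigma_j=\|f_j-1\|_2$. Then $\int f_j^2=1+\sigma_j^2$ and $\int f_i(u)f_j(1-u)du\ge1-\sigma_i\sigma_j$. Lowering each $b_{ij}$ to $m_{ij}$ therefore gives
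$$\mathcal Q(f)\ge\sum_jc_j+\sum_{i\ne j}m_{ij}.\tag{16}$$

*Case 1.* Take $m_{12}=\min\{b_{12},\sqrt{c_1c_2}\}$. Equality in (16) is attained either by $f_j\equiv1$, or by $f_j=t_j^{-1}\mathbf 1_{[0,t_j]}$ with $t_j=\sqrt{c_j}/(\sqrt{c_1}+\sqrt{c_2})$.

*Case 2.* For sufficiency, take $m=b$. Conversely, suppose $x^\top(\operatorname{diag}(c)-b)x<0$ for some $x$. For small $t>0$, the profiles $f_j=1+tx_j\operatorname{sgn}(u-\frac12)$ give a smaller $\mathcal Q$ than the constant profiles.

*Case 3.* Here $c_j=1$ and $b_{ij}=2a$. Take $m_{ij}=\min\{2a,\frac1{K-1}\}$. Equality is attained by $f_j\equiv1$ or by $f_j=2\cdot\mathbf 1_{[0,1/2]}$.

*Case 4.* Fix a small $\delta>0$. Since the law is atomless, we can choose $0<x_0<x_1<x_2$ such that
$$p:=\Pr(x_0<g<x_1)>0,\qquad\mathbb E\big[c_1;\ g_{11}\notin[x_1,x_2]\big]<\delta\,\mathbb Ec_1 .$$
Let $G=\{j:g_{jj}\in[x_1,x_2]\}$ and $c_G=\sum_{j\in G}c_j$. For $i<j$ in $G$, set
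$$m_{ij}=m_{ji}=(1-\delta)\,\frac{c_ic_j}{p\,c_G}\,\mathbf 1\{x_0<g_{ij}<x_1\},$$
and set all other entries to zero. The following statements hold with probability tending to 1.

* By the law of large numbers, $c_G\ge(1-\delta)\sum_jc_j$ and $m_{ij}=O(1/K)$.
* Whenever $m_{ij}>0$, the link is weak and $b_{ij}$ exceeds a positive constant. Hence $m_{ij}\le b_{ij}$.
* Conditionally on the direct gains, Hoeffding's inequality and a union bound give $(1-2\delta)c_i\le\sum_jm_{ij}\le c_i$ for all $i\in G$.

Diagonal dominance lets us apply (16). It gives $\inf\mathcal Q\ge(2-3\delta)\sum_jc_j$, and $\delta$ is arbitrary. ∎

### Proof of Theorem 3

Use (15) with $w_j=q_j=1$ and $O_{ji}=I$. The operators $\mathcal P_{c,I}$ form the Ornstein–Uhlenbeck semigroup. They are self-adjoint, they fix $I$, and $\mathcal P_{c,I}=\mathcal P_{\sqrt c,I}^2$.

Put $c=\sqrt a/\theta$, $A_j'=\mathcal P_{\sqrt c,I}A_j\in\mathcal H_+$, and $\kappa=\min\{2a,1\}$. Since $\langle A'_j,I\rangle=\theta^2$,
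$$\begin{aligned}2\sum_j\ell_j&\ge\sum_j\|A_j'\|^2+\kappa\sum_{i\ne j}\langle A_i',A_j'\rangle\\&=(1-\kappa)\sum_j\|A_j'\|^2+\kappa\Big\|\sum_jA_j'\Big\|^2\ \ge\ \theta^4K\big(1+(K-1)\kappa\big).\end{aligned}$$
Let $\theta\uparrow1$. Treating interference as noise attains $2\sum_j\ell_j=K(1+2(K-1)a)$, and time division attains $K^2$. The smaller of these equals the lower bound. The interference-free value is $K$, which gives the stated ratio. ∎
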